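# Counting quartic $D_4$-fields by conductor with the Pólya–Vinogradov inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Altuğ, Shankar, Varma and Wilson on the number of quartic $D_4$-fields with given signature and bounded conductor, including their error term $O(X\log\log X)$. The only character sum estimate we quote is the Pólya–Vinogradov inequality. The same argument handles local conditions.

## 1. Introduction

A *$D_4$-field* is a quartic number field whose Galois closure has the dihedral group of order 8 as its Galois group. Its *conductor* is the Artin conductor of the irreducible two-dimensional representation of that group. Let $N^{(r_2)}(X)$ count the isomorphism classes of $D_4$-fields with $4-2r_2$ real embeddings and conductor at most $X$. Throughout, $X\ge16$ and

$$c_p=1-\frac1{p^2}-\frac2{p^3}+\frac2{p^4}=\Big(1-\frac1p\Big)^2\Big(1+\frac2p+\frac2{p^2}\Big).$$

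**Theorem 1** (Altuğ–Shankar–Varma–Wilson). *For $r_2=0,1,2$,*

$$N^{(r_2)}(X)=\frac{r_2+1}{16}\,\prod_p c_p\cdot X\log X+O(X\log\log X).$$

**The constants.** Theorem 1 of the 2017 preprint [ASVW] prints $\frac14,\frac38,\frac18$ in place of $\frac1{16},\frac18,\frac3{16}$. The printed values are incorrect. Theorem 3 of the same paper gives $\frac12\cdot\frac18$, $\frac12\cdot\frac14$ and $\frac12(\frac18+\frac14)$, which are the values proved here. Their sum $\frac38$ agrees with [ASVW, §3.3] and [F, Theorem 1.1].

### Previous proofs

The proof in [ASVW] counts quadratic extensions of quadratic fields with Hecke $L$-functions, following [CDO], and averages $L(1,\chi)/L(2,\chi)$. It also uses a parametrization of quartic rings, the geometry of numbers, and several uniformity estimates. The outer automorphism of $D_4$ and a sieve handle the fields whose quadratic subfield has large discriminant.

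The simplest earlier proof we know is Friedrichsen's [F]. It avoids the geometry of numbers, allows finitely many local conditions, and gives a secondary term with error $O(X^{11/12+\epsilon})$. It still needs ray class groups, Selmer groups and Hecke $L$-functions of quadratic fields, with estimates uniform in the field. It also needs an inclusion–exclusion based on the outer automorphism, and computer-generated tables at the prime 2.

Alberts and Bucur [AB] reduce the error for the total count to $O(X^{39/44+\epsilon})$, using multiple Dirichlet series and subconvexity. They take the main terms from [ASVW] and [F].

### What is new

Our contribution is a proof of Theorem 1 that uses none of this machinery. All the counting is done over $\mathbb Z$, and no result of [ASVW] is used. We also recover [ASVW, Theorem 3] on local conditions, without its hypothesis at 2. We do not obtain the secondary term of [F].

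A $D_4$-field is described by a soluble conic $Ax^2+By^2=z^2$ and a quadratic twist. Two observations then keep the proof short.

1. The number of relevant twists is a sum of terms $\pm\big(\frac nm\big)\big(\frac{n'}{m'}\big)$. Fixing one of the pairs $(m,n)$, $(m',n')$ and summing over the other shows that all but two terms contribute $O(X)$ in total (§3).
2. The twists are exactly equidistributed among the possible local behaviours, unless all prime factors of $AB$ outside a fixed set split in one of finitely many quadratic fields. An upper bound suffices for these exceptions (§4). This is what separates the signatures.

The description by conics and twists is classical. Hansen and Zanoli [HZ] use it, with Jacobi symbols as in [FI], to count $D_4$-extensions whose four tame invariants lie in a box that is not too lopsided. Their theorem does not track the signature or the conductor at 2. Expanding local conditions into Jacobi symbols is the method of Heath-Brown [HB] and Fouvry–Klüners [FK1, FK2]. Changing the signature by twisting with a negative prime discriminant is also classical; see [L].

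### Results quoted

Besides Galois theory and elementary estimates, we use the following.

* **Hilbert symbols** [S1, Ch. III–IV]. We use bimultiplicativity, the explicit formulas, and quadratic reciprocity, also in the form $\prod_v(A,B)_v=1$. We use Legendre's theorem: $B$ is a norm from $\mathbb Q[\sqrt A]$ if and only if $(A,B)_v=1$ for all $v$.
* **Pólya–Vinogradov** [D, Ch. 23]. For a nonprincipal character $\chi$ modulo $k$, we have $\sum_{n\le x}\chi(n)\ll\sqrt k\log k$.
* **Local Artin conductors** [S2, Ch. VI]. If a representation is tame and its inertia image is generated by $g$, its conductor exponent is $\operatorname{rank}(g-I)$. A representation induced from a character $\chi$ over $K$ has conductor $\operatorname{disc}(K)\,\mathrm N\mathfrak f(\chi)$.
* **Serre's mass formula in degree two** [S3]. Over a $p$-adic field with residue field of size $Q$, the sum of $1/\mathrm N\mathfrak f(\chi)$ over the ramified quadratic characters is $2/Q$. For Theorem 1, this only serves to evaluate the Euler factor at 2.

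## 2. From fields to pairs of integers

Let $D\cong D_4$ be the group of signed $2\times2$ permutation matrices. Its inclusion in $\mathrm{GL}_2(\mathbb C)$ is the irreducible two-dimensional representation. For $g\in D$, put $\varepsilon_1(g)=1$ if $g$ is diagonal and $\varepsilon_1(g)=-1$ otherwise. Let $\varepsilon_2(g)$ be the product of the nonzero entries of $g$. Then $(\varepsilon_1,\varepsilon_2)$ maps $D$ onto $\{\pm1\}^2$ with central kernel $\{\pm I\}$.

Let $F$ be a field of characteristic zero with absolute Galois group $G_F$. Homomorphisms are continuous, and quadratic characters include the trivial one. Write $\chi_A$ for the character by which $G_F$ acts on $\sqrt A$. We say that $\rho:G_F\to D$ has *type* $(A,B)$ if $\varepsilon_1\rho=\chi_A$ and $\varepsilon_2\rho=\chi_B$.

The group $D$ consists of all permutations of $\{\pm e_1,\pm e_2\}$ that preserve the partition into $\{\pm e_1\}$ and $\{\pm e_2\}$. So conjugacy classes of homomorphisms $\rho$ correspond to isomorphism classes of towers $F\subset K\subset L$ of quadratic étale algebras. Every tower has the form $K=F[\sqrt A]$, $L=K[\sqrt\gamma]$ with $\gamma\in K^\times$. Here $\pm e_1,\pm e_2$ correspond to $\pm\sqrt\gamma,\pm\sqrt{\bar\gamma}$. Thus $\varepsilon_2\rho$ is the action on $\sqrt\gamma\sqrt{\bar\gamma}$, and the type is $(A,\gamma\bar\gamma)$. This proves the first of three classical facts.

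* **(a)** The type $(A,B)$ occurs if and only if $B$ is a norm from $F[\sqrt A]$.
* **(b)** The homomorphisms with the same type as $\rho$ are its twists $\chi\rho$ by quadratic characters, since $\pm I$ is central. Distinct characters give distinct twists.
* **(c)** $\rho$ is surjective if and only if none of $A$, $B$, $AB$ is a square. Indeed, a subgroup of $D$ that maps onto $\{\pm1\}^2$ contains a rotation of order 4, whose square is $-I$.

A $D_4$-field has exactly one quadratic subfield. It therefore corresponds to one conjugacy class of surjections $G_{\mathbb Q}\to D$, that is, to four surjections. We count these surjections with prescribed local behaviour. Fix decomposition groups $G_v\subset G_{\mathbb Q}$, and write $C(\cdot)$ for global and local Artin conductors.

**Theorem 2.** *Let $S$ be a finite set of places containing $2$ and $\infty$, and fix homomorphisms $\rho_v:G_v\to D$ for $v\in S$. Let $\mathcal N(X)$ count the surjections $\rho:G_{\mathbb Q}\to D$ with $C(\rho)\le X$ and $\rho|_{G_v}=\rho_v$ for all $v\in S$. Then*

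$$\mathcal N(X)=\frac{2}{8^{|S|}}\prod_{p\in S}\frac{(1-1/p)^2}{C(\rho_p)}\prod_{p\notin S}c_p\cdot X\log X+O_S(X\log\log X).$$

Theorem 1 needs only $S=\{2,\infty\}$. From now on, implied constants may depend on $S$. Put

$$q=4\prod_{p\in S}p,\qquad C_S=\prod_{p\in S}C(\rho_p),\qquad \delta=2^{-|S|}\prod_{p\in S}\Big(1-\frac1p\Big).$$

Represent a type over $\mathbb Q$ by squarefree integers $A=a_0a$ and $B=b_0b$, where $a_0,b_0$ are signed divisors of $q$ and $a,b$ are positive and prime to $q$. Requiring $(A,B)$ to be the type of every $\rho_v$ determines $a_0$ and $b_0$. What remains of the requirement is that $a$ and $b$ each lie in a prescribed coset of the squares in $(\mathbb Z/q)^\times$. Each coset has density $\delta$ in $\mathbb Z$.

Call a pair $(a,b)$ of positive squarefree integers in these cosets *admissible*. We do not require $a$ and $b$ to be coprime. For an admissible pair, put

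$$w(a,b)=\prod_{p\mid ab}\big(1+(A,B)_p\big).$$

We have $(A,B)_v=1$ for $v\in S$ by (a), and $(A,B)_p=1$ for $p\nmid qab$. Hence

$$\prod_{p\mid ab}(A,B)_p=1.\tag{1}$$

By (a) and Legendre's theorem, the type $(A,B)$ occurs over $\mathbb Q$ exactly when $w(a,b)\ne0$. In that case $w(a,b)=2^{\omega(ab)}$, where $\omega$ counts distinct prime factors.

For a squarefree divisor $e\ne1$ of $q$, of either sign, let $\mathcal E_e$ be the set of positive integers prime to $q$ whose prime factors $\ell$ all satisfy $\big(\frac e\ell\big)=1$. Call $(a,b)$ *exceptional* if $ab\in\mathcal E_e$ for some such $e$.

**Lemma 3.** *Let $(a,b)$ be admissible, and let $r\ge1$ be squarefree and prime to $qab$. Consider the homomorphisms $\rho:G_{\mathbb Q}\to D$ of type $(A,B)$ that restrict to $\rho_v$ for all $v\in S$, and that ramify at a prime $p\nmid qab$ exactly when $p\mid r$.*

1. *There are at most $w(a,b)$ of them, and each has conductor $C_S\,abr^2$.*
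2. *If $(a,b)$ is not exceptional, there are exactly $2^{-|S|}w(a,b)$ of them, and each is surjective if and only if $a,b>1$.*

*Proof.* We may assume $w(a,b)\neq0$.

*Conductor.* A prime $p\notin S$ is odd, so $\rho$ is tame at $p$. Let $g$ generate the image of inertia. Then $\varepsilon_1(g)=-1$ exactly when $p\mid a$, and $\varepsilon_2(g)=-1$ exactly when $p\mid b$. So $g$ is $\pm I$, a reflection, or a rotation of order 4, according as $p$ divides neither, one, or both of $a,b$. In every case $\operatorname{rank}(g-I)$ is the exponent of $p$ in $abr^2$.

*Number.* For an odd prime $\ell$, let $\ell^*=\pm\ell\equiv1\pmod 4$. The characters $\chi_{-1}$, $\chi_2$ and $\chi_{\ell^*}$ form a basis for the quadratic characters of $G_{\mathbb Q}$. Hence, given quadratic characters of all the $G_p$, almost all unramified, exactly one quadratic character of $G_{\mathbb Q}$ agrees with them on every inertia group.

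Now require $\rho$ to have the given type and the given $r$, and to agree with $\rho_p$ *on inertia* for the primes $p\in S$. By (b), this fixes the twisting character on inertia at every prime except those dividing $ab$. So there are exactly $2^{\omega(ab)}=w(a,b)$ such $\rho$. The group $H=\langle\chi_{\ell^*}:\ell\mid ab\rangle$ permutes them simply transitively.

Each of them restricts to $\psi_v\rho_v$ at $v\in S$, where $\psi_v$ is a quadratic character that is unramified if $v$ is finite. There are two possibilities for each $\psi_v$, so we regard $(\psi_v)$ as an element of $\{\pm1\}^S$. By quadratic reciprocity, twisting by $\chi_{\ell^*}$ multiplies the coordinate at $p$ by $\big(\frac p\ell\big)$ and the coordinate at $\infty$ by $\big(\frac{-1}\ell\big)$.

If the resulting map $H\to\{\pm1\}^S$ is not onto, some nonempty product of coordinates is trivial on its image. That says precisely that $(a,b)$ is exceptional. If the map is onto, a proportion $2^{-|S|}$ of our homomorphisms have all $\psi_v$ trivial.

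*Surjectivity.* Let $(a,b)$ be non-exceptional. Then $A\ne B$, since otherwise $\big(\frac{-1}\ell\big)=(A,A)_\ell=1$ for all $\ell\mid ab$. So if $a,b>1$, then $\rho$ is surjective by (c). If $a=1$, then $\big(\frac{a_0}\ell\big)=(A,B)_\ell=1$ for all $\ell\mid ab$. This forces $A=a_0=1$, so $\rho$ is not surjective. The case $b=1$ is the same. ∎

All sums over $(a,b)$ below run over admissible pairs, and $r$ is always squarefree and prime to $q$. Define

$$W_r(Y)=\sum_{\substack{ab\le Y,\ a,b>1\\ \gcd(ab,r)=1}}w(a,b),\qquad E(Y)=\sum_{\substack{ab\le Y\\ (a,b)\text{ exceptional}}}w(a,b).$$

Lemma 3 gives

$$\mathcal N(X)=\sum_{r\le\sqrt{X/C_S}}\bigg(2^{-|S|}\,W_r\Big(\frac X{C_Sr^2}\Big)+O\Big(E\Big(\frac X{C_Sr^2}\Big)\Big)\bigg).\tag{2}$$

We estimate both $W_r$ and $E$ with the following identity in Jacobi symbols.

**Lemma 4.** *For admissible $(a,b)$,*

$$w(a,b)=\sum_{\substack{a=mn'\\ b=m'n}}(-1)^{\frac{m-1}2\cdot\frac{m'-1}2}\Big(\frac{b_0n}{m}\Big)\Big(\frac{a_0n'}{m'}\Big),\tag{3}$$

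*where all factors are positive. The term with $m=m'=1$ and the term with $n=n'=1$ both equal $1$.*

*Proof.* Expand $w(a,b)=\sum_T\prod_{p\in T}(A,B)_p$, where $T$ runs over sets of primes dividing $ab$. Let $m$ and $m'$ be the parts of $a$ and $b$ supported on $T$. This produces, once each, the factorizations with $\gcd(m,n)=\gcd(m',n')=1$. All other terms of (3) vanish.

For $p\in T$, the numbers $a_0n'$ and $b_0n$ are $p$-adic units, so

$$(A,B)_p=(m,m')_p\,(m,b_0n)_p\,(a_0n',m')_p.$$

Multiply over $p\in T$. The last two factors give the Jacobi symbols. By the product formula, the first gives $(m,m')_2$, which is the sign in (3). The two special terms come from the empty set and the full set $T$, and the latter equals 1 by (1). ∎

## 3. The main term

Put

$$h(k)=\prod_{p\mid k}(1+p^{-2/3}),\qquad \lambda(k)=\prod_{p\mid k}\Big(1-\frac1p\Big)\prod_{p\nmid qk}\Big(1-\frac1{p^2}\Big).$$

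Then $h(kl)\le h(k)h(l)$. Also $h(k)\le\sum_{d\mid k}d^{-2/3}$, so $\sum_{k\le x}h(k)\ll x$. By partial summation,

$$\sum_{k\le x}h(k)k^{-14/15}\ll x^{1/15}.\tag{4}$$

**Lemma 5.** *Let $k,m\geq1$ be squarefree, and let $k,m,u$ be prime to $q$. For $x>0$,*

$$\sum_{\substack{n\le x\\ n\equiv u\ (q)}}\mu^2(kn)\Big(\frac nm\Big)=\mathbf 1_{m=1}\,\lambda(k)\frac xq+O\big(h(k)\,m^{1/5}x^{2/3}\big).$$

*Proof.* Without the factor $\mu^2(kn)$, the sum is

$$\mathbf 1_{m=1}\frac xq+O\big(\min(x,\sqrt m\log2m)\big).$$

This is clear for $m=1$. For $m>1$, detect the congruence with characters modulo $q$. Their products with $\big(\frac\cdot m\big)$ are nonprincipal modulo $qm$, so Pólya–Vinogradov applies. Since $\min(x,y)\le x^{2/3}y^{1/3}$, the error is $O(m^{1/5}x^{2/3})$ for every $x>0$.

For $n$ prime to $q$, we have $\mu^2(kn)=\sum\mu(d)\mu(t)$, summed over $d\mid k$ and $t$ prime to $qk$ with $dt^2\mid n$. Insert this and apply the previous estimate with $x/dt^2$ in place of $x$. The main terms add up to the stated one. The errors add up to the stated one because $\sum_{d,t}(dt^2)^{-2/3}\ll h(k)$. ∎

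**Lemma 6.** *Let $k,l\geq 1$ be prime to $q$. Let $\phi(m,n)$ have absolute value at most $1$, depend only on $m$ and $n$ modulo $q$, and vanish unless $mn$ is prime to $q$. Then*

$$\sum_{\substack{m,n>1\\ mn\le Y}}\mu^2(km)\,\mu^2(ln)\,\phi(m,n)\Big(\frac nm\Big)\ll h(kl)\,Y^{14/15}.$$

*Proof.* Only squarefree $k,l,m,n$ matter, and the terms with $m=n$ vanish. By quadratic reciprocity, with the sign absorbed into $\phi$, it suffices to treat the terms with $m<n$. Applying Lemma 5 to the sum over $m<n\le Y/m$ bounds their total by a constant times

$$h(l)\sum_{m\le\sqrt Y}m^{1/5}(Y/m)^{2/3}\ll h(l)\,Y^{14/15}.\qquad∎$$

**Proposition 7.** *For $Y\ge1$, we have $W_r(Y)=2\delta^2\lambda(r)^2\,Y\log Y+O(h(r)Y)$.*

*Proof.* Insert (3). This gives a sum over two pairs $(m,n)$ and $(m',n')$ with $mnm'n'\le Y$. Call the product of the entries of a pair its *size*. Call a pair *trivial* if one of its entries is 1. If either pair is nontrivial, the conditions $a,b>1$ hold automatically.

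Fix $(m',n')$. The congruence conditions on $a$ and $b$, the sign in (3), and $\big(\frac{b_0}m\big)$ depend only on $m$ and $n$ modulo $q$. The condition that $a$ and $b$ are squarefree and prime to $r$ is detected by $\mu^2(rn'm)\mu^2(rm'n)$. By Lemma 6, the sum over the nontrivial $(m,n)$ whose size lies in any given subinterval of $[1,Y/m'n']$ is therefore

$$\ll h(r)\,h(m')\,h(n')\Big(\frac Y{m'n'}\Big)^{14/15}.\tag{5}$$

The same holds with the two pairs exchanged. We distinguish three cases.

*Both pairs are nontrivial.* Fix the pair of smaller size, taking $(m',n')$ in case of a tie, and sum over the other. The entries of the fixed pair are at most $\sqrt Y$. By (5) and (4), the total is

$$\ll h(r)\,Y^{14/15}\big(Y^{1/30}\big)^2=h(r)Y.$$

*Exactly one pair is trivial.* Fix that pair, which is $(1,t)$ or $(t,1)$, and sum over the other. The total is

$$\ll h(r)\sum_{t\le Y}h(t)(Y/t)^{14/15}\ll h(r)Y.$$

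*Both pairs are trivial.* Since $a,b>1$, either $m=m'=1$ or $n=n'=1$. By Lemma 4, each $(a,b)$ contributes exactly 2. We may now drop the conditions $a,b>1$ at a cost of $O(Y)$.

By Lemma 5 with $m=1$, each of the two cosets contains $\delta\lambda(r)x+O(h(r)x^{2/3})$ squarefree integers up to $x$ that are prime to $r$. Sum over $b$, and then over $a$ by partial summation. The number of pairs $(a,b)$ is

$$\sum_{a\le Y}\Big(\delta\lambda(r)\frac Ya+O\big(h(r)(Y/a)^{2/3}\big)\Big)=\delta^2\lambda(r)^2\,Y\log Y+O(h(r)Y),$$

where $a$ runs over the squarefree integers in its coset that are prime to $r$. ∎

## 4. The exceptional pairs

We need a standard bilinear estimate, which goes back to Heilbronn [H].

**Lemma 8.** *Let $\alpha,\beta$ take values in $[-1,1]$ and be supported on odd squarefree integers. For $M,N\ge2$,*

$$Z:=\sum_{m\le M}\sum_{n\le N}\alpha(m)\beta(n)\Big(\frac nm\Big)\ll \frac{MN\log(MN)}{\min(M,N)^{1/4}}.$$

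*Proof.* After splitting into classes modulo 4 and using quadratic reciprocity, we may assume $M\le N$. Let $m,m_1,m_2$ run over the odd squarefree integers up to $M$, and let $\tau$ be the divisor function. By Cauchy–Schwarz,

$$Z^2\le M\sum_m\Big(\sum_{n\le N}\beta(n)\Big(\frac nm\Big)\Big)^2\le M\sum_{k\le N^2}\tau(k)\,\Big|\sum_m\Big(\frac km\Big)\Big|.$$

Apply Cauchy–Schwarz again, with $\sum_{k\le x}\tau(k)^2\ll x(\log x)^3$. Then apply Pólya–Vinogradov to the terms with $m_1\ne m_2$. This gives

$$Z^4\ll M^2N^2(\log N)^3\sum_{m_1,m_2}\sum_{k\le N^2}\Big(\frac k{m_1m_2}\Big)\ll M^2N^2(\log N)^3\big(MN^2+M^3\log M\big).$$

The last expression is $O(M^3N^4(\log N)^4)$. ∎

**Proposition 9.** *For $1\le Y\le X$, we have $E(Y)\ll Y\log\log X$.*

*Proof.* It suffices to treat one set $\mathcal E=\mathcal E_e$. Let $\eta=\big(\frac e\cdot\big)$, viewed as a nonprincipal real character modulo $q$. The sum $\sum_{d\mid k}\eta(d)$ is nonnegative for all $k$ and equals $\tau(k)$ for $k\in\mathcal E$. Hence

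$$\#\{(s,t)\in\mathcal E^2:st\le x\}\le\sum_{k\le x}\sum_{d\mid k}\eta(d)=x\sum_{d\le x}\frac{\eta(d)}d+O(x)\ll x.\tag{6}$$

Since $w\ge0$, we may enlarge the region $ab\le Y$ to the disjoint union of the rectangles

$$2^j\le a<2^{j+1},\quad b\le Y/2^j\qquad(1\le 2^j\le Y).$$

There are $O(\log X)$ of them, and $ab\le2Y$ on each. Now insert (3), so that $m,n,m',n'$ all lie in $\mathcal E$. Put $z=(\log X)^{16}$, and call a pair *large* if both its entries exceed $z$.

Fix $j$ and $(m',n')$, and sum over the large pairs $(m,n)$. Apart from $\big(\frac nm\big)$, every factor and every condition now involves only $m$ or only $n$. So this is a sum as in Lemma 8, with $M=2^{j+1}/n'$ and $N=Y/(2^jm')$. It is empty unless $M,N>z$. The terms with $(m,n)$ large therefore contribute

$$\ll\log X\sum_{m',n'\le2Y}\frac{Y\log X}{m'n'\,z^{1/4}}\ll\frac{Y(\log X)^4}{z^{1/4}}=Y.$$

In the same way, the terms with $(m',n')$ large and $(m,n)$ not large contribute $O(Y)$.

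In every remaining term, each pair has an entry at most $z$. Call these entries $s$ and $t$. By (6), the other two entries can be chosen in $O(Y/st)$ ways. Each term has absolute value at most 1, so by (6) and partial summation these terms contribute

$$\ll Y\sum_{\substack{s,t\in\mathcal E\\ st\le z^2}}\frac1{st}\ll Y\log z\ll Y\log\log X.\qquad∎$$

## 5. Proofs of the theorems

**Proof of Theorem 2.** Insert Propositions 7 and 9 into (2). The series $\sum_r(h(r)+\log r)/r^2$ converges, and extending the main term to all $r$ costs $O(\sqrt X\log X)$. Thus

$$\mathcal N(X)=\frac{2\delta^2}{2^{|S|}C_S}\sum_r\frac{\lambda(r)^2}{r^2}\cdot X\log X+O(X\log\log X).$$

Since $r$ runs over the squarefree integers prime to $q$,

$$\sum_r\frac{\lambda(r)^2}{r^2}=\prod_{p\notin S}\bigg(\Big(1-\frac1{p^2}\Big)^2+\frac1{p^2}\Big(1-\frac1p\Big)^2\bigg)=\prod_{p\notin S}c_p.$$

Substituting the values of $\delta$ and $C_S$ finishes the proof. ∎

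To sum over $\rho_2$ we need a known local identity (cf. [K, W]).

**Lemma 10.** *For every prime $p$,*

$$\frac18\sum_{\rho_p:G_p\to D}\frac1{C(\rho_p)}=1+\frac2p+\frac2{p^2}.$$

*Proof.* By Serre's formula, over a $p$-adic field with residue field of size $Q$, the sum of $1/\mathrm N\mathfrak f(\chi)$ over all quadratic characters is $2(1+1/Q)$. So the diagonal $\rho_p$ contribute $4(1+1/p)^2$ to the sum.

For any other $\rho_p$, the character $\varepsilon_1\rho_p$ cuts out a quadratic extension $K/\mathbb Q_p$. Then $\rho_p$ is induced from the character $\chi$ by which $G_K$ acts on $e_1$. Each quadratic character $\chi$ of $G_K$ arises from exactly two $\rho_p$: for a fixed $\sigma\notin G_K$, the only choice is the sign in $\rho_p(\sigma)e_1=\pm e_2$.

By the formula for an induced conductor, the unramified $K$ contributes $4(1+1/p^2)$. The ramified $K$ together contribute $\frac2p\cdot4(1+1/p)$. The three contributions add up to $8+16/p+16/p^2$. ∎

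**Proof of Theorem 1.** Take $S=\{2,\infty\}$ in Theorem 2 and sum over $\rho_2$ using Lemma 10. For each $g\in D$ with $g^2=I$, the number of surjections of conductor at most $X$ that send complex conjugation to $g$ is

$$\frac14\prod_pc_p\cdot X\log X+O(X\log\log X).$$

The real embeddings of the quartic field correspond to the fixed points of $g$ on $\{\pm e_1,\pm e_2\}$. The identity has four fixed points. The two diagonal reflections have two. The matrix $-I$ and the two antidiagonal reflections have none. So exactly $r_2+1$ choices of $g$ give $4-2r_2$ real embeddings. Each field corresponds to four surjections, and the theorem follows. ∎

## 6. Infinitely many local conditions

This section is not needed for Theorem 1. For each place $v$, let $\Sigma_v$ be a set of homomorphisms $G_v\to D$ that is stable under conjugation. Put

$$\kappa_v=\frac18\sum_{\rho_v\in\Sigma_v}\frac1{C(\rho_v)},\qquad\text{where } C(\rho_\infty)=1.$$

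The centralizer of $\rho_v$ is the automorphism group of the corresponding tower $K_v\subset L_v$. So $\kappa_v$ equals the local mass $\sum 1/(\#\mathrm{Aut}(L_v,K_v)\,C(L_v,K_v))$ of [ASVW].

**Corollary 11.** *Suppose that for all but finitely many $p$, the set $\Sigma_p$ contains every $\rho_p$ with $p^2\nmid C(\rho_p)$. Then the number of $D_4$-fields of conductor at most $X$ whose local homomorphism lies in $\Sigma_v$ for every $v$ is*

$$\Big(\frac{\kappa_\infty}2\prod_p\Big(1-\frac1p\Big)^2\kappa_p+o(1)\Big)X\log X.$$

*Proof.* Let $S$ contain $2$, $\infty$ and the finitely many excluded primes. Put

$$\Lambda_S=\frac{\kappa_\infty}2\prod_{p\in S}\Big(1-\frac1p\Big)^2\kappa_p,\qquad\theta=\sum_{p\notin S}\frac1{p^2}.$$

Imposing only the conditions at $S$, Theorem 2 gives the upper bound $(\Lambda_S+o(1))X\log X$.

For a lower bound, require also that $p^2\nmid C(\rho)$ for all $p\notin S$. By Lemma 3, this means $r=1$ and $\gcd(a,b)=1$. Proposition 9 still bounds the exceptional pairs. The estimate (5) still holds: apply Lemma 6 with $k=l=m'n'$, noting that $\big(\frac nm\big)$ already forces $\gcd(m,n)=1$.

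In the last case of the proof of Proposition 7, we lose the pairs in which $a$ and $b$ share a prime $p\notin S$. For these, $a/p$ and $b/p$ lie in cosets of density $\delta$. So each $p$ removes at most $(\delta^2\log Y+O(1))Y/p^2$ pairs. Since $\lambda(1)^2\ge1-2\theta$, we obtain the lower bound $((1-3\theta)\Lambda_S+o(1))X\log X$.

Now let $S$ grow. Then $\theta\to0$, and $\Lambda_S$ converges because its factors lie in $[0,1]$ by Lemma 10. ∎

## References

[AB] B. Alberts and A. Bucur, *Counting number fields using multiple Dirichlet series*, arXiv:2602.23619.

[ASVW] S. A. Altuğ, A. Shankar, I. Varma and K. H. Wilson, *The number of $D_4$-fields ordered by conductor*, J. Eur. Math. Soc. 23 (2021), 2733–2785. Numbering and quoted statements refer to the 2017 preprint, arXiv:1704.01729.

[CDO] H. Cohen, F. Diaz y Diaz and M. Olivier, *Enumerating quartic dihedral extensions of $\mathbb Q$*, Compositio Math. 133 (2002), 65–93.

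[D] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[F] M. Friedrichsen, *A secondary term for $D_4$ quartic fields ordered by conductor*, arXiv:2111.03982.

[FI] J. Friedlander and H. Iwaniec, *Ternary quadratic forms with rational zeros*, J. Théor. Nombres Bordeaux 22 (2010), 97–113.

[FK1] É. Fouvry and J. Klüners, *On the 4-rank of class groups of quadratic number fields*, Invent. Math. 167 (2007), 455–513.

[FK2] É. Fouvry and J. Klüners, *Weighted distribution of the 4-rank of class groups and applications*, Int. Math. Res. Not. 2011, no. 16, 3618–3656.

[H] H. Heilbronn, *On the averages of some arithmetical functions of two variables*, Mathematika 5 (1958), 1–7.

[HB] D. R. Heath-Brown, *The size of Selmer groups for the congruent number problem*, Invent. Math. 111 (1993), 171–195.

[HZ] W. Hansen and A. Zanoli, *Counting $D_4$-field extensions by multi-invariants*, arXiv:2507.12342.

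[K] K. S. Kedlaya, *Mass formulas for local Galois representations*, Int. Math. Res. Not. 2007, no. 17.

[L] F. Lemmermeyer, *The 4-class group of real quadratic number fields*, arXiv:1310.6607.

[S1] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

[S2] J.-P. Serre, *Local Fields*, Springer, 1979.

[S3] J.-P. Serre, *Une « formule de masse » pour les extensions totalement ramifiées de degré donné d'un corps local*, C. R. Acad. Sci. Paris Sér. A 286 (1978), 1031–1036.

[W] M. M. Wood, *Mass formulas for local Galois representations to wreath products and cross products*, Algebra Number Theory 2 (2008), 391–405.
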